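\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Non-vanishing with restricted root number]{A short proof of non-vanishing for Dirichlet $L$-functions with restricted root number}
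\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Earnst proved that $L(1/2,\chi)\neq0$ for a positive proportion of the even characters modulo a large prime $q$ whose root number lies in a given arc of length $q^{-\eta}$, provided that $\eta<1/480$. We give a short proof which uses no automorphic forms. The twisted second moment is reduced to a single sum over $\Z^2$, and this is bounded by averaging over sublattices of prime index and applying the Cauchy--Schwarz inequality. The proof works for $\eta<1/16$ and gives a larger proportion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
No primitive Dirichlet $L$-function is expected to vanish at $s=1/2$. Balasubramanian and Murty \cite{BM92} confirmed this for a positive proportion of the characters to a large prime modulus, and Iwaniec and Sarnak \cite{IS99} reached the proportion $1/3$ for general moduli. Later refinements of the mollifier method give $5/13$ for prime moduli (Khan, Mili\'cevi\'c and Ngo \cite{KMN22}) and $3/8$ in general (Durkan and Pearce-Crump \cite{DPC26}).

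Let $\chi$ be an even primitive character modulo a prime $q$. Its root number and its angle $\theta_\chi\in\R/\Z$ are given by
\[
\epsilon(\chi)=e(\theta_\chi)=q^{-1/2}\sum_{t\bmod q}\chi(t)e(t/q),\qquad e(x)=e^{2\pi ix}.
\]
One may ask whether a positive proportion of the central values is still nonzero when $\theta_\chi$ is confined to an interval. Berta and zur Verth \cite{BzV26} and Earnst \cite{E26} showed independently that this is so for a fixed interval, and Earnst's theorem also lets the interval shrink like a small power of $q$. The purpose of this paper is to give a simpler proof of Earnst's theorem.

\subsection{Statement of Results}
Throughout, $q$ is a large prime, and $\E$ denotes the average over the $\varphi^+(q)=(q-3)/2$ even primitive characters modulo $q$. For an interval $I\subset\R/\Z$ of length $|I|$, let $N(q,I,\varepsilon)$ count those of these characters for which
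\[
\theta_\chi\in I\qquad\text{and}\qquad |L(1/2,\chi)|>\varepsilon(\log q)^{-1/2}.
\]

\begin{thm}\label{thm:main}
Let $0\leq\eta<1/16$ and $C,\varepsilon>0$. If the prime $q$ is large enough in terms of $C$, $\eta$ and $\varepsilon$, then every interval $I$ with $|I|\geq Cq^{-\eta}$ satisfies
\[
\frac{N(q,I,\varepsilon)}{|I|\,\varphi^+(q)}\geq(1-\varepsilon)c(\eta),\qquad c(\eta)=\frac{1-16\eta}{18-32\eta}.
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1 and Remark 1.2]{E26}. There the range is $\eta<1/480$, the proportion is $(1-480\eta)/25<c(\eta)$, and the lower bound imposed on $|L(1/2,\chi)|$ carries an extra factor $|I|\leq1$.
\end{rmk}

As in \cite{E26}, we compare two smoothed moments formed with the Iwaniec--Sarnak mollifier
\[
M(\chi)=\sum_{m\leq M}\frac{x_m\chi(m)}{\sqrt m},\qquad M=q^\alpha,
\]
whose coefficients are recalled in \eqref{eq:xm}. Let $f=f_q:\R/\Z\to\C$ be smooth, with Fourier coefficients $\hat f(k)$, and suppose that for some fixed $\kappa>0$,
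\begin{equation}\label{eq:f}
\|f\|_1\ll|\hat f(0)|,\qquad \sum_{k\in\Z}(1+|k|)|\hat f(k)|\ll q^{1/8-\alpha-\kappa}|\hat f(0)|.
\end{equation}

\begin{thm}\label{thm:smooth}
Fix $0<\alpha<1/8$ and assume \eqref{eq:f}. As $q\to\infty$,
\begin{equation}\label{eq:first}
\E\,f(\theta_\chi)M(\chi)L(1/2,\chi)=(1+o(1))\hat f(0).
\end{equation}
If moreover $f$ has period $1/2$, then
\begin{equation}\label{eq:second}
\E\,f(\theta_\chi)|M(\chi)L(1/2,\chi)|^2=\Big(1+\frac1\alpha+o(1)\Big)\hat f(0).
\end{equation}
\end{thm}

The difficulty lies in the following estimate. In our normalization, \cite{E26} has the bound $|k|^{18}q^{-1/24+o(1)}$.

\begin{thm}\label{thm:B}
For $|k|\geq2$ and $q\nmid m_1m_2$ we have, with an absolute implied constant,
\[
\cB(m_1,m_2,k):=\E\,\epsilon(\chi)^k\chi(m_1)\ol\chi(m_2)|L(1/2,\chi)|^2\ll|k|\,q^{-1/8}(\log q)^6.
\]
\end{thm}

\subsection{Remarks}
Averaging $\epsilon(\chi)^k$ against a character produces the hyper-Kloosterman sum $\Kl_k$. Earnst multiplies two unbalanced approximate functional equations and obtains four double sums of hyper-Kloosterman sums. One is estimated trivially, two by a shifting argument, and the last by a theorem of Fouvry, Kowalski and Michel \cite{FKM14}. That theorem rests on amplification and the Kuznetsov formula \cite{FKM15a}, and its dependence on $k$ has to be traced through both papers. The twists $k=\pm1$ need a further argument, with incomplete Kloosterman sums and a secondary main term. Berta and zur Verth use the bilinear estimates of \cite{FKMS25}, in which the dependence on $k$ is not explicit.

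We make two changes. First, we start from the approximate functional equation for $|L(1/2,\chi)|^2$, so that the only kernel is $\Kl_k(cn_1/n_2)$, and we bound the resulting sum directly (Proposition \ref{prop:lattice}). The sublattices of $\Z^2$ of prime index $p$ cover most points exactly once. Writing the points of a sublattice in a reduced basis shortens the sum and changes $n_1/n_2$ by a M\"obius transformation. Different transformations give almost orthogonal functions, so the Cauchy--Schwarz inequality saves a power of $q$.

Second, non-vanishing needs only an upper bound for the second moment. We may therefore replace a weight $f(\theta)\geq0$ by $f(\theta)+f(\theta+1/2)$, and then the twists $k=\pm1$ never occur. This costs a factor $2$. Appendix \ref{app}, which is not needed for the theorems above, recovers that factor, and with it the moment asymptotics of \cite[Theorem 1.3]{E26}.

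Beyond textbook material we use only the basic properties of Kloosterman sheaves and Deligne's Riemann hypothesis for sheaves on curves. These are stated in Section \ref{sec:setup}, and both earlier proofs depend on them as well.

Much of the argument is borrowed. The mollifier and its untwisted moments are from \cite{IS99}, and the passage from twisted moments to non-vanishing follows \cite{E26}; see \cite{BFKMMS} for an earlier result of this kind for twists of a cusp form. The Cauchy--Schwarz step is in the tradition of Burgess \cite{B62}, and appears in \cite{E26} with translations in place of M\"obius transformations. The exponent $1/8$ for smooth double sums of trace functions, and the role of correlations under $\PGL_2(\F_q)$, are due to Fouvry, Kowalski and Michel \cite{FKM14,FKM15a}. Our covering identity \eqref{eq:hecke} is a form of the Hecke relation for Eisenstein series, so the proof of Proposition \ref{prop:lattice} can be viewed as an elementary counterpart of their amplification. Related are the interpretation of the Burgess bound through lattices in \cite[\S1.2]{MV10} and its proof without spectral theory in \cite{AHLS20}. We have not seen the argument with reduced bases elsewhere.

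\section{Setup}\label{sec:setup}
Put $g(s)=\pi^{-s/2}\Gamma(\frac14+\frac s2)/\Gamma(\frac14)$ and
\[
V_j(y)=\frac1{2\pi i}\int_{(2)}g(s)^jy^{-s}\,\frac{ds}s\qquad(j=1,2).
\]
Moving the contour to $\mathrm{Re}\,s=-1/4$, or far to the right, shows that for all fixed $a,A\geq0$,
\begin{equation}\label{eq:V}
V_j(y)=1+O(y^{1/4}),\qquad y^aV_j^{(a)}(y)\ll(1+y)^{-A}.
\end{equation}
The approximate functional equation \cite[Theorem 5.3]{IK04}, applied to $L(s,\chi)$ and to $L(s,\chi)L(s,\ol\chi)$, reads
\begin{align}
L(1/2,\chi)&=\sum_{n\geq1}\frac{\chi(n)+\epsilon(\chi)\ol\chi(n)}{\sqrt n}V_1\Big(\frac n{\sqrt q}\Big),\label{eq:afe1}\\
|L(1/2,\chi)|^2&=2\sum_{n_1,n_2\geq1}\frac{\ol\chi(n_1)\chi(n_2)}{\sqrt{n_1n_2}}V_2\Big(\frac{n_1n_2}q\Big).\label{eq:afe2}
\end{align}

For $k\geq1$ and $t\in\F_q^\times$ let
\[
\Kl_k(t)=q^{(1-k)/2}\sum_{t_1\cdots t_k=t}e\Big(\frac{t_1+\dots+t_k}q\Big).
\]
We extend this by zero to $\PP^1(\F_q)$, and read $\Kl_k(b/a)$ as $0$ whenever $q\mid ab$. Deligne's bound \cite{D77} is $|\Kl_k|\leq k$. For $q\nmid ab$, orthogonality of characters gives
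\begin{align}
\E\,\chi(a)\ol\chi(b)&=\one_{a\equiv\pm b\bmod q}+O(q^{-1}),\label{eq:orth0}\\
\E\,\epsilon(\chi)^k\chi(a)\ol\chi(b)&=\frac{q-1}{q-3}\cdot\frac{\Kl_k(b/a)+\Kl_k(-b/a)}{\sqrt q}+O(q^{-3/2})\qquad(k\geq1),\label{eq:orthk}
\end{align}
where the errors account for the principal character. Taking complex conjugates when $k<0$, we deduce that
\begin{equation}\label{eq:orth}
\E\,\epsilon(\chi)^k\chi(a)\ol\chi(b)=\one_{k=0}\one_{a=b}+O\big((1+|k|)q^{-1/2}\big)\qquad(k\in\Z,\ 1\leq a,b<q/2).
\end{equation}
For longer untwisted sums we use the following lemma.

\begin{lem}\label{lem:diag}
Let $1\leq T<q^2$ and $|w(a,b)|\leq W$. Then
\[
\E\sum_{ab\leq T}\frac{w(a,b)}{\sqrt{ab}}\chi(a)\ol\chi(b)=\sum_{a^2\leq T}\frac{w(a,a)}a+O\Big(\frac{W\sqrt T\log q}q\Big).
\]
\end{lem}

\begin{proof}
The terms with $q\mid ab$ vanish, and none of them has $a=b$. The error in \eqref{eq:orth0} makes an acceptable contribution. By symmetry it remains to consider $a>b$ with $a\mp b=jq$ for some $j\geq1$. Then $a\geq jq/2$, so these terms contribute
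\[
\ll W\sum_{b\leq T}\ \sum_{j\leq2T/(bq)}(bjq)^{-1/2}\ll Wq^{-1}\sqrt T\log q.\qedhere
\]
\end{proof}

We quote two standard results from algebraic geometry.
\begin{enumerate}
\item[(K)] (Deligne \cite[Th\'eor\`eme 7.8]{D77}; Katz \cite[\S4.1 and \S7.4]{K88}.) For $k\geq2$, $(-1)^{k-1}\Kl_k$ is the trace function of an $\ell$-adic sheaf $\cK$ on $\PP^1\setminus\{0,\infty\}$ which is lisse of rank $k$, pure of weight $0$, and geometrically irreducible. Its monodromy at $0$ is tame and nontrivial, and all its slopes at $\infty$ equal $1/k$.
\item[(RH)] (Deligne \cite[Th\'eor\`eme 3.3.1]{D80}, with the trace formula and the Euler--Poincar\'e formula \cite[Chapter 2]{K88}.) Let $\emptyset\neq\Sigma\subset\PP^1(\F_q)$. Let $\cF_1,\cF_2$ be lisse on $\PP^1\setminus\Sigma$, pure of weight $0$, geometrically irreducible and not geometrically isomorphic, with trace functions $K_1,K_2$. Then, with $\cG=\cF_1\otimes\cF_2^\vee$,
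\[
\Big|\sum_{t\in\PP^1(\F_q)\setminus\Sigma}K_1(t)\ol{K_2(t)}\Big|\leq\Big((|\Sigma|-2)\operatorname{rank}\cG+\sum_{z\in\Sigma}\operatorname{Swan}_z\cG\Big)\sqrt q.
\]
\end{enumerate}
The next consequence is well known (compare \cite{FKM15b}). We include the proof to show the dependence on $k$.

\begin{lem}\label{lem:corr}
If $k\geq2$ and $\gamma\neq\gamma'$ in $\PGL_2(\F_q)$, then
\[
\Big|\sum_{t\in\PP^1(\F_q)}\Kl_k(\gamma t)\ol{\Kl_k(\gamma't)}\Big|\leq3k^2\sqrt q.
\]
\end{lem}

\begin{proof}
We may take $\gamma'=1$. Suppose first that $\gamma t=at$ with $a\neq1$. For any character $\chi$, the sum $\sum_t\Kl_k(t)\chi(t)$ is $q^{(1-k)/2}$ times the $k$th power of a Gauss sum. By Parseval's identity on $\F_q^\times$, our sum is therefore $(q^{1-k}-q)/(q-1)$.

Otherwise $\gamma$ moves $0$ or $\infty$. As $\cK$ is ramified only at these points, tamely at one and wildly at the other, $\gamma^*\cK$ and $\cK$ are not geometrically isomorphic. Apply (RH) with $\Sigma=\{0,\infty,\gamma^{-1}0,\gamma^{-1}\infty\}$. Here $\cG$ has rank $k^2$ and is tame except at $\infty$ and $\gamma^{-1}\infty$, where its slopes are at most $1/k$. The resulting bound is at most $(2k^2+2k)\sqrt q$.
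\end{proof}

\section{Weighted moments}
\subsection{Weighted first moments}
Let $m\leq q^{1/8}$ and $k\in\Z$. By \eqref{eq:V}, the terms $n>q^{3/4}$ of \eqref{eq:afe1} are negligible. Apply \eqref{eq:orth} to the others, with $(a,b)=(mn,1)$ and $(m,n)$. The errors add up to $O((1+|k|)q^{-1/8})$. The only main terms are $V_1(q^{-1/2})$, when $k=0$ and $m=1$, and $m^{-1/2}V_1(m/\sqrt q)$, when $k=-1$. Hence, by \eqref{eq:V},
\begin{equation}\label{eq:A}
\cA(m,k):=\E\,\epsilon(\chi)^k\chi(m)L(1/2,\chi)=\one_{k=0}\one_{m=1}+\frac{\one_{k=-1}}{\sqrt m}+O\big((1+|k|)q^{-1/8}\big).
\end{equation}

\subsection{Weighted second moments}
Theorem \ref{thm:B} will follow from the next bound.

\begin{prop}\label{prop:lattice}
Let $k\geq2$, $c\in\F_q^\times$, and $N_1,N_2\geq1$ with $N:=N_1N_2\leq q^{9/8}$. Let $F$ be a smooth function supported in $[1/2,2]^2$ whose partial derivatives of order at most $2$ are $O(1)$. Then
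\[
\sum_{n_1,n_2}F\Big(\frac{n_1}{N_1},\frac{n_2}{N_2}\Big)\Kl_k\Big(\frac{cn_1}{n_2}\Big)\ll kN^{1/2}q^{3/8}(\log q)^4.
\]
\end{prop}

\begin{proof}
\emph{Step 1: passing to sublattices.} For $w=(w_1,w_2)$ write $\Phi(w)=F(w_1/N_1,w_2/N_2)$, and for a lattice $\Lambda\subset\Z^2$ put
\[
S(\Lambda)=\sum_{w\in\Lambda}\Phi(w)\Kl_k(cw_1/w_2).
\]
The sublattices of prime index $p$ correspond to the $p+1$ lines through the origin in $\F_p^2$. A point of $p\Z^2$ lies in all of them, and any other point in exactly one. Thus
\begin{equation}\label{eq:hecke}
\sum_{[\Z^2:\Lambda]=p}S(\Lambda)=S(\Z^2)+pS(p\Z^2)=S(\Z^2)+O(kN/p).
\end{equation}
Let $P=q^{1/4}$, and let $\cL$ be the set of sublattices whose index is a prime in $(P,2P]$, so that $|\cL|\ll P^2=\sqrt q$. Averaging \eqref{eq:hecke} over these primes gives
\begin{equation}\label{eq:avg}
S(\Z^2)\ll\frac{\log q}P\sum_{\Lambda\in\cL}|S(\Lambda)|+\frac{kN}P.
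\end{equation}

\emph{Step 2: reduced bases.} Give $\R^2$ the Euclidean norm $\|w\|^2=(w_1/N_1)^2+(w_2/N_2)^2$. For $\Lambda\in\cL$ of index $p$, let $u$ be a shortest nonzero vector of $\Lambda$, and $v$ a shortest vector of $\Lambda\setminus\R u$. By Gauss reduction, $(u,v)$ is a basis of $\Lambda$ and the angle between $u$ and $v$ lies in $[\pi/3,2\pi/3]$. Since $\Lambda$ has covolume $p/N$ in this metric,
\[
P/N\leq\|u\|\,\|v\|\leq3P/N,\qquad\|xu+yv\|^2\geq|xy|\,\|u\|\,\|v\|\quad(x,y\in\R).
\]
Put $Z=8N/P$, and note that $Z<q$. As $\|w\|^2\leq8$ on the support of $\Phi$, the function $\Phi_\Lambda(x,y)=\Phi(xu+yv)$ satisfies
\begin{equation}\label{eq:Phi}
\operatorname{supp}\Phi_\Lambda\subset\{|xy|\leq Z\},\qquad\partial_x\partial_y\Phi_\Lambda\ll\|u\|\,\|v\|\ll1/Z.
\end{equation}
The matrix with columns $u,v$ has determinant $\pm p$, so $\gamma_\Lambda t=c(u_1t+v_1)/(u_2t+v_2)$ defines an element of $\PGL_2(\F_q)$.

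We claim that the $\gamma_\Lambda$ are distinct. First, the coordinates of $u$ and $v$ are at most $p$ in absolute value. Indeed, a vector $w\in\Lambda$ with, say, $w_1>p$ is the sum of the two shorter vectors $(p,0)$ and $w-(p,0)$ of $\Lambda$. By minimality neither $u$ nor $v$ is such a sum, since one summand would be nonzero, respectively outside $\R u$. Now if $\gamma_\Lambda=\gamma_{\Lambda'}$, the two basis matrices are proportional modulo $q$. Their entries are at most $2P$ in absolute value and $8P^2<q$, so they are proportional over $\mathbb Q$. Their determinants are primes up to sign, so the ratio is $\pm1$ and $\Lambda=\Lambda'$.

\emph{Step 3: Cauchy--Schwarz.} Let $R=\{(x,y):x,y\geq1,\ xy\leq Z\}$, a region of area $O(Z\log q)$, possibly empty. For $(x,y)\in R$ put
\[
T_\Lambda(x,y)=\sum_{1\leq r\leq x}\ \sum_{1\leq s\leq y}\Kl_k\big(\gamma_\Lambda(r/s)\big)=\sum_{t\in\PP^1(\F_q)}\nu(t)\Kl_k(\gamma_\Lambda t),
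\]
where $\nu(t)$ counts the pairs $(r,s)$ in this range with $r/s=t$ in $\F_q$. Since $Z<q$, a congruence $rs'\equiv r's\pmod q$ between two such pairs is an equality. With $\tau$ the divisor function, it follows that
\[
\sum_t\nu(t)^2\leq\sum_{n\leq Z}\tau(n)^2\ll Z(\log q)^3.
\]
For any complex numbers $z_\Lambda$ of modulus $1$, Lemma \ref{lem:corr} and the bound $|\Kl_k|\leq k$ give
\[
\sum_t\Big|\sum_{\Lambda\in\cL}z_\Lambda\Kl_k(\gamma_\Lambda t)\Big|^2\ll k^2\big(|\cL|q+|\cL|^2\sqrt q\big)\ll k^2q^{3/2}.
\]
Choose $z_\Lambda$ so that $z_\Lambda T_\Lambda(x,y)\geq0$. Then the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:T}
\sum_{\Lambda\in\cL}|T_\Lambda(x,y)|\ll kZ^{1/2}q^{3/4}(\log q)^{3/2}\ll kN^{1/2}q^{5/8}(\log q)^2.
\end{equation}

\emph{Step 4: conclusion.} Write $w=ru+sv$ in $S(\Lambda)$. By partial summation and \eqref{eq:Phi}, the terms with $r,s\geq1$ add up to
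\[
\iint_R\partial_x\partial_y\Phi_\Lambda(x,y)\,T_\Lambda(x,y)\,dx\,dy\ll\frac1Z\iint_R|T_\Lambda(x,y)|\,dx\,dy.
\]
By \eqref{eq:T}, the sum of the right side over $\cL$ is $O(kN^{1/2}q^{5/8}(\log q)^3)$. The other three quadrants are covered by the same argument for the reduced bases $(\pm u,\pm v)$. The terms with $rs=0$ lie on two lines through the origin, each containing at most $2\min(N_1,N_2)\leq2N^{1/2}$ integer points of the support of $\Phi$. Over all of $\cL$ they contribute $O(kN^{1/2}q^{1/2})$. Inserting these bounds in \eqref{eq:avg}, and noting that $N/P\leq N^{1/2}q^{5/16}$, we obtain the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By complex conjugation we may assume that $k\geq2$. From \eqref{eq:afe2} and \eqref{eq:orthk},
\[
\cB(m_1,m_2,k)\ll\frac1{\sqrt q}\sum_{c=\pm m_2/m_1}\Big|\sum_{n_1,n_2\geq1}\frac{V_2(n_1n_2/q)}{\sqrt{n_1n_2}}\Kl_k\Big(\frac{cn_1}{n_2}\Big)\Big|+\frac{\log q}q.
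\]
Fix a smooth $\rho\geq0$ supported in $[1/2,2]$ with $\sum_{j\geq0}\rho(n/2^j)=1$ for $n\geq1$, and split the inner sum with the weights $\rho(n_1/N_1)\rho(n_2/N_2)$, where $N_1,N_2$ are powers of $2$. By \eqref{eq:V}, the pieces with $N=N_1N_2>q^{9/8}$ add up to $O(k)$. Each of the $O((\log q)^2)$ other pieces is $N^{-1/2}$ times the sum in Proposition \ref{prop:lattice}, with
\[
F(x,y)=\rho(x)\rho(y)(xy)^{-1/2}V_2(xyN/q).
\]
The inner sum is therefore $O(kq^{3/8}(\log q)^6)$.
\end{proof}

\section{Mollified moments}
Fix $0<\alpha<1/8$ and let $M=q^\alpha$. The coefficients of the mollifier are Selberg's sieve weights
\begin{equation}\label{eq:xm}
x_m=\frac{\mu(m)m}{G\varphi(m)}\sum_{\substack{d\leq M/m\\(d,m)=1}}\frac{\mu^2(d)}{\varphi(d)},\qquad G=\sum_{d\leq M}\frac{\mu^2(d)}{\varphi(d)}=\log M+O(1).
\end{equation}
We need their familiar properties (see \cite[\S6.5]{IK04}):
\begin{equation}\label{eq:selberg}
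x_1=1,\qquad|x_m|\leq1,\qquad y_d:=\sum_{m\equiv0\bmod d}\frac{x_m}m=\frac{\mu(d)}{G\varphi(d)}\quad(d\leq M).
\end{equation}

\subsection{Mollified first moments}
Multiply \eqref{eq:A} by $x_m/\sqrt m$ and sum. Since $x_1=1$ and $y_1=1/G$,
\begin{equation}\label{eq:C}
\cC(k):=\E\,\epsilon(\chi)^kM(\chi)L(1/2,\chi)=\one_{k=0}+\frac{\one_{k=-1}}G+O\big((1+|k|)q^{\alpha-1/8}\big).
\end{equation}

\subsection{Mollified second moments}
Let $\cD(k)=\E\,\epsilon(\chi)^k|M(\chi)L(1/2,\chi)|^2$. Theorem \ref{thm:B} and $|x_m|\leq1$ give
\begin{equation}\label{eq:Dk}
\cD(k)\ll|k|\,q^{\alpha-1/8}(\log q)^6\qquad(|k|\geq2).
\end{equation}
The value of $\cD(0)$ was found in \cite{IS99}. For a prime modulus and a mollifier this short, the proof takes only a few lines.

\begin{prop}\label{prop:D0}
We have $\cD(0)=1+1/\alpha+o(1)$.
\end{prop}

\begin{proof}
For a function $h(m_1,m_2)$ write
\[
Q[h]=\sum_{m_1,m_2\leq M}\frac{x_{m_1}x_{m_2}}{[m_1,m_2]}h(m_1,m_2),
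\]
and let $D$ denote the greatest common divisor of $m_1$ and $m_2$. We first show that
\begin{equation}\label{eq:Q}
Q[1]=1/G,\qquad Q[\log m_1]=Q[\log m_2]=0,\qquad Q[\log D]=1/2+o(1).
\end{equation}
Since $D=\sum_{d\mid D}\varphi(d)$, we have by \eqref{eq:selberg}, for each $m_1\leq M$,
\[
\sum_{m_2}\frac{x_{m_2}}{[m_1,m_2]}=\frac1{m_1}\sum_{d\mid m_1}\varphi(d)y_d=\frac{\one_{m_1=1}}G.
\]
This gives the first two claims. For the third, differentiate the identity $D^s=\sum_{d\mid D}\prod_{p\mid d}(p^s-1)$, valid for squarefree $D$, at $s=1$. This gives $D\log D=\sum_{d\mid D}\varphi(d)\sum_{p\mid d}\frac{p\log p}{p-1}$, and so
\[
Q[\log D]=\sum_{d\leq M}\varphi(d)y_d^2\sum_{p\mid d}\frac{p\log p}{p-1}=\frac1{G^2}\sum_{d\leq M}\frac{\mu^2(d)}{\varphi(d)}\big(\log d+o(\log M)\big)=\frac12+o(1).
\]
Here we used that $d$ has $o(\log M)$ prime factors, and then partial summation with \eqref{eq:xm}.

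Now insert \eqref{eq:afe2} in $\cD(0)$. The terms with $n_1n_2>q^{9/8}$ may be removed or restored at negligible cost. Apply Lemma \ref{lem:diag} with $a=m_1n_2$, $b=m_2n_1$, $T=q^{11/8}$ and, by the divisor bound, $W=q^{o(1)}$. The solutions of $a=b$ are $n_i=nm_i/D$ with $n\geq1$, so
\[
\cD(0)=Q\Big[2\sum_{n\geq1}\frac{V_2(n^2Y)}n\Big]+o(1),\qquad Y=\frac{m_1m_2}{qD^2}\leq q^{-3/4}.
\]
Moving the contour to $\mathrm{Re}\,s=-1/4$ gives, for an absolute constant $c_0$,
\[
2\sum_{n\geq1}\frac{V_2(n^2Y)}n=\frac1{2\pi i}\int_{(2)}2\zeta(1+2s)g(s)^2Y^{-s}\,\frac{ds}s=\log\frac1Y+c_0+O(Y^{1/4}).
\]
The error contributes $o(1)$, since $\sum1/[m_1,m_2]\ll(\log M)^3$. By \eqref{eq:Q} we get $\cD(0)=(\log q+c_0)/G+1+o(1)$, and the proposition follows from \eqref{eq:xm}.
\end{proof}

\subsection{Smoothed moments}\label{sec:smoothed}
We prove Theorem \ref{thm:smooth}. Since $f(\theta_\chi)=\sum_k\hat f(k)\epsilon(\chi)^k$, the two moments equal $\sum_k\hat f(k)\cC(k)$ and $\sum_k\hat f(k)\cD(k)$. By \eqref{eq:f}, the error terms in \eqref{eq:C} and the terms \eqref{eq:Dk} contribute $O(q^{-\kappa}(\log q)^6|\hat f(0)|)$, while $\hat f(-1)/G\ll|\hat f(0)|/\log q$. This proves \eqref{eq:first}. If $f$ has period $1/2$, then $\hat f(\pm1)=0$, and \eqref{eq:second} follows from Proposition \ref{prop:D0}.\qed

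\section{Non-Vanishing}\label{sec:nv}
We prove Theorem \ref{thm:main}, assuming as we may that $\varepsilon<1$. The value of $\alpha/(2+2\alpha)$ at $\alpha=1/8-2\eta$ is $c(\eta)$. We can therefore fix $0<\alpha<1/8-2\eta$ and $0<\beta<1$ such that
\begin{equation}\label{eq:choice}
\beta\Big(1-\frac\varepsilon{\sqrt2}\Big)\frac\alpha{2+2\alpha}>(1-\varepsilon)c(\eta).
\end{equation}
Fix a smooth function with values in $[0,1]$, compact support in $(0,1)$ and integral $\beta$. Translate and rescale it to a function $f$ on $\R/\Z$ supported in $I$. Then
\[
0\leq f\leq\one_I,\qquad\hat f(0)=\beta|I|,\qquad\hat f(k)\ll|I|\,(1+|k|\,|I|)^{-3}.
\]
Hence $\sum_k(1+|k|)|\hat f(k)|\ll|I|^{-1}\ll q^{2\eta}\hat f(0)$. So \eqref{eq:f} holds with $\kappa=1/8-2\eta-\alpha$, uniformly in $I$, both for $f$ and for its majorant $f(\theta)+f(\theta+1/2)$. Applying \eqref{eq:second} to the majorant gives
\begin{equation}\label{eq:upper}
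\E\,f(\theta_\chi)|M(\chi)L(1/2,\chi)|^2\leq\Big(\frac{2+2\alpha}\alpha+o(1)\Big)\beta|I|.
\end{equation}
Also, by \eqref{eq:orth} and \eqref{eq:f},
\[
\E\,f(\theta_\chi)=(1+o(1))\beta|I|,\qquad\E\,f(\theta_\chi)|M(\chi)|^2=\Big(\sum_{m\leq M}\frac{x_m^2}m+o(1)\Big)\beta|I|\leq(\alpha\log q+2)\beta|I|.
\]

Let $\cH$ be the set of $\chi$ with $|L(1/2,\chi)|>\varepsilon(\log q)^{-1/2}$. By the last display and the Cauchy--Schwarz inequality, the contribution to \eqref{eq:first} of the characters outside $\cH$ is at most $(\varepsilon\sqrt\alpha+o(1))\beta|I|$ in absolute value. Therefore
\[
\big(1-\varepsilon\sqrt\alpha+o(1)\big)^2\beta^2|I|^2\leq\big|\E\,\one_\cH(\chi)f(\theta_\chi)M(\chi)L(1/2,\chi)\big|^2\leq\frac{N(q,I,\varepsilon)}{\varphi^+(q)}\,\E\,f(\theta_\chi)|M(\chi)L(1/2,\chi)|^2.
\]
As $\alpha<1/8$, we have $(1-\varepsilon\sqrt\alpha)^2\geq1-\varepsilon/\sqrt2$. Theorem \ref{thm:main} now follows from \eqref{eq:upper} and \eqref{eq:choice}.\qed

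\appendix

\section{The twists $k=\pm1$}\label{app}
Nothing above depends on this appendix.

\begin{prop}
For fixed $0<\alpha<1/8$ we have $\cD(\pm1)=o(1)$.
\end{prop}

\begin{proof}
By conjugation it suffices to treat $\cD(1)$. As in \cite{BzV26}, the functional equation removes the twist: $\epsilon(\chi)|L(1/2,\chi)|^2=L(1/2,\chi)^2$. By \cite[Theorem 5.3]{IK04},
\[
L(1/2,\chi)^2=\sum_{n\geq1}\frac{\tau(n)\chi(n)}{\sqrt n}V_2\Big(\frac n{q^{3/2}}\Big)+\epsilon(\chi)^2\sum_{n\geq1}\frac{\tau(n)\ol\chi(n)}{\sqrt n}V_2\Big(\frac n{q^{1/2}}\Big).
\]
By \eqref{eq:orthk}, the second sum contributes $O(Mq^{-1/4}\log q)$ to $\cD(1)$. Truncate the first at $n\leq q^{13/8}$, and apply Lemma \ref{lem:diag} with $a=m_1n$, $b=m_2$ and $T=q^{15/8}$. With \eqref{eq:V} this gives
\[
\cD(1)+o(1)=\sum_{m_1\mid m_2}\frac{x_{m_1}x_{m_2}\tau(m_2/m_1)}{m_2}=\sum_{d\leq M}y_d\xi_d,\qquad\xi_d=\sum_{m\mid d}x_m.
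\]
We have $\sum_{d\leq M}dy_d^2\leq G^{-2}\sum_{d\leq M}d/\varphi(d)^2\ll1/\log M$. Moreover, by \eqref{eq:Q}, with $\gamma_0$ denoting Euler's constant,
\[
\sum_{d\leq M}\frac{\xi_d^2}d\leq\sum_{d\leq M^2}\frac{\xi_d^2}d=Q\Big[\log\frac{M^2D}{m_1m_2}+\gamma_0\Big]+O(1)\ll1.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The argument of Section \ref{sec:smoothed} now gives \eqref{eq:second} without the periodicity assumption. This contains \cite[Theorem 1.3]{E26}, whose hypotheses imply \eqref{eq:f} with $\kappa=1/12$. It also halves the bound \eqref{eq:upper}, so Theorem \ref{thm:main} holds with $2c(\eta)=(1-16\eta)/(9-16\eta)$ in place of $c(\eta)$.

\end{document}
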